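# A vanishing-cycle proof of topological mirror symmetry for singular moduli of SLₙ-Higgs bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maulik and Shen proved a sheaf-theoretic Hausel–Thaddeus theorem for the intersection cohomology of moduli of twisted $\mathrm{SL}_n$-Higgs bundles of arbitrary degree. We give a short proof of this theorem and of their support theorem. It uses neither Ngô's support theorem nor any earlier case of endoscopy. The endoscopic decomposition comes from the Morse–Bott lemma, applied to a function on the Hitchin base that vanishes on the endoscopic locus. The proof also determines what happens when their parity hypothesis fails.

## 0. Introduction

Let $C$ be a smooth connected projective complex curve of genus $g\ge2$, with canonical divisor $K$. Fix a divisor $D$ of degree $\ell>2g-2$, an integer $n\ge2$, and $L\in\mathrm{Pic}^d(C)$. Let $M=M_L$ be the moduli space of semistable Higgs bundles $(E,\theta:E\to E(D))$ of rank $n$ with $\det E\cong L$ and $\operatorname{tr}\theta=0$. Its Hitchin map is
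$$h:M\to A=\bigoplus_{i=2}^nH^0(C,\mathcal O(iD)).$$
A point $a\in A$ determines a characteristic polynomial $P_a(t)$ and a spectral curve $C_a$. The *elliptic locus* $A^\circ\subset A$ is the open set where $C_a$ is integral.

The group $\Gamma=\mathrm{Pic}^0(C)[n]$ acts on $M$ by tensor product. Fix $\gamma\in\Gamma$ of order $m$ and write $n=mr$. Let $\kappa$ be the character of $\Gamma$ matched with $\gamma$ by the Weil pairing. Let $h_\gamma:M_L^\gamma\to A$ be the restriction of $h$ to the fixed locus of $\gamma$. Its image $A_\gamma$ has codimension $d_\gamma=n(n-r)\ell/2$. We regard complexes on $A_\gamma$ as complexes on $A$.

We use mixed Hodge modules with coefficients in $\mathbf k=\mathbb Q(\mu_n)$, so that isotypic parts are defined. The statements for constructible complexes over $\mathbb C$ follow. We normalize $\mathrm{IC}$ to be the constant sheaf in degree $0$ on the smooth locus. With the perverse normalization, the shift in (a) below disappears.

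**Theorem A.** *Every support of $Rh_{\gamma*}\mathrm{IC}_{M_L^\gamma}$ meets $A^\circ$. In particular, taking $\gamma=0$, so does every support of $Rh_*\mathrm{IC}_{M_L}$.*

**Theorem B.** *The following isomorphisms hold in $D^b\mathrm{MHM}(A)$.*

*(a) If $\deg L^+\equiv d+d_\gamma\pmod m$, then*
$$(Rh_*\mathrm{IC}_{M_L})_\kappa\cong(Rh_{\gamma*}\mathrm{IC}_{M^\gamma_{L^+}})_\kappa[-2d_\gamma](-d_\gamma).$$
*If $(n-1)\ell$ is even, then $m\mid d_\gamma$, so one may take $L^+=L$.*

*(b) If $q$ is an integer with $d\equiv q\deg L'\pmod m$, then*
$$(Rh_{\gamma*}\mathrm{IC}_{M^\gamma_L})_\kappa\cong(Rh_{\gamma*}\mathrm{IC}_{M^\gamma_{L'}})_{\kappa^q}.$$

Theorem B contains the main theorem of Maulik–Shen [MS22, Theorem 0.2]. Theorem A contains their Theorem 0.1.

### Previous results

Hausel and Thaddeus [HT] conjectured topological mirror symmetry for $\gcd(n,d)=1$. It was proved by Groechenig–Wyss–Ziegler [GWZ], motivically by Loeser–Wyss [LW], and for sheaves by Maulik–Shen [MS21]. Mauri [Mau] treated intersection cohomology for $n=2$ and $D=K$. Maneval [Man] proved an identity of $p$-adic volumes in all degrees. She also proved the coprime identity of $E$-polynomials for odd $\ell$, where she found that a parity correction is needed.

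To my knowledge, [MS22] is the only previous proof of the sheaf-theoretic statement in all degrees. It rests on:

- Ngô's theory of weak abelian fibrations and his description of the elliptic supports [Ngô];
- the $\delta$-inequalities and fibre dimension bounds of [CL, dC, MS21];
- the singular support inequality and proper approximation of stacks in [MS23];
- Yun's endoscopic correspondence [Yun].

### What is new

The main contribution is a proof that uses none of these results. It applies one observation three times: *a direct summand supported in $\{f=0\}$ is unchanged by the vanishing cycle functor $\phi_f$.*

1. Take for $f$ a difference of two eigenvalues at a point of $C$. On a parabolic moduli space it has no critical points. So the general spectral curve in any support is reduced.
2. Take a suitable $f$ vanishing on a family of reducible curves. Its critical points would be decomposable, hence not stable. This gives Theorem A.
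3. Take a suitable $f$ vanishing on $A_\gamma$. Locally over $A^\circ$, the function $f\circ h$ is Morse–Bott with critical locus $M^\gamma$. This gives Theorem B(a).

Part (b) follows by tensoring with line bundles on spectral curves. The case of (a) with $n$ even and $\ell$ odd is not covered by [MS22].

Several ingredients have precedents. Bounding supports by critical points is a standard microlocal idea [KS, MiS, dCHM]. Vanishing cycles on the Hitchin base are used in [MS21] for a different purpose, namely to change $D$. Smoothing moduli by parabolic structures goes back to Seshadri [Ses], and varying the parabolic eigenvalues is used in [HMMS]. The description of fixed points follows [NR, HT], and that of Prym components follows [HP]. The parity argument in Lemma 8 is modelled on Mumford [Mum].

## 1. Standard tools

**Decomposition theorem** [BBD, Sai]. For a proper map $\rho:V\to S$, the complex $R\rho_*\mathrm{IC}_V$ is *semisimple*: it is a direct sum of shifted simple Hodge modules. The supports of these modules are called its *supports*. If $V$ is smooth and $\rho$ is onto, then $\mathrm{IC}_S$ is a summand of $R\rho_*\mathbf k$. Under direct image by a finite map, the supports of a semisimple complex are replaced by their images.

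The multiplicity of a simple module can be read on any Zariski open set meeting its support. This gives the following principle.

> **(Loc)** Two semisimple complexes on $A$, all of whose supports meet $A^\circ$, are isomorphic if their perverse cohomology objects are isomorphic Zariski locally on $A^\circ$.

**Vanishing cycles** [Sai]. Let $\phi_f$ be the unipotent vanishing cycle functor, normalized to be perverse exact. It commutes with proper direct image. It is the identity on complexes supported in $f^{-1}(0)$. For a function $w$ on a smooth variety, $\phi_w\mathbf k$ is supported on $\mathrm{Crit}(w)$.

**Lemma 1.** *Let $\rho:V\to S$ be proper with $V$ smooth. Let $Z$ be a support of $R\rho_*\mathbf k$, and let $f$ be a regular function on $S$ vanishing on $Z$. Then $f\circ\rho$ has a critical point over every point of $Z$.*

*Proof.* A summand $\mathcal K$ with support $Z$ equals $\phi_f\mathcal K$. It is therefore a summand of $R\rho_*\phi_{f\circ\rho}\mathbf k$. ∎

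**Morse–Bott formula** (see [BBDJS, §5]). Suppose that $\mathrm{Crit}(w)\subset w^{-1}(0)$ is smooth of codimension $2\delta>0$, with nondegenerate Hessian on its normal bundle $N$. Each fibre of $N$ has two families of maximal isotropic subspaces. Two such subspaces $\Lambda,\Lambda'$ lie in the same family exactly when $\dim\Lambda/(\Lambda\cap\Lambda')$ is even. Let $\varepsilon$ be the sign local system of the double cover formed by these families. Then, compatibly with automorphisms preserving $w$,
$$\phi_w\mathbf k\cong\varepsilon[-2\delta](-\delta).\tag{1}$$
Indeed, the reduced cohomology of the affine quadric in $\mathbb C^{2\delta}$ is $\mathbf k(-\delta)$, in degree $2\delta-1$. The orthogonal group acts through the determinant both on this line and on the two families.

**Homotopy lemma** [LN, Lemme 3.2.3]. If a smooth $S$-group scheme with connected fibres acts on $\rho:V\to S$, its sections act trivially on each ${}^p\mathcal H^i(R\rho_*\mathbf k)$.

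**Higgs bundles.** We use the existence and deformation theory of moduli of ordinary and parabolic Higgs bundles, and the properness of their Hitchin maps [Nit, Yok1, Yok2]. Higgs bundles with a given integral spectral curve are stable, and correspond to rank one torsion-free sheaves on that curve [BNR].

**The cyclic cover.** Let $\pi:C'\to C$ be the connected étale cover with $\pi_*\mathcal O_{C'}=\bigoplus_{j=0}^{m-1}\gamma^j$. Its Galois group $G$ is cyclic of order $m$.

Let $X=X_L$ be the moduli space of semistable $\pi^*D$-twisted Higgs bundles $(F,\theta)$ of rank $r$ on $C'$ such that $E=\pi_*F$ has determinant $L$ and traceless Higgs field. We denote that field by $\theta$ as well. Since $\pi^*E=\bigoplus_{\sigma\in G}\sigma^*F$, the Higgs bundle $E$ is semistable exactly when $F$ is. For $\gamma=0$ we have $X=M$.

The Hitchin map of $X$ is a proper surjection onto the affine space $B$ of polynomials
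$$Q_b=t^r+b_1t^{r-1}+\dots+b_r,\qquad b_i\in H^0(C',\pi^*\mathcal O(iD)),\quad \textstyle\sum_\sigma\sigma^*b_1=0.$$
Define $\nu:B\to A$ by $P_{\nu(b)}=\prod_\sigma\sigma^*Q_b$. This map is weighted homogeneous and $\nu^{-1}(0)=\{0\}$, so it is finite.

The proper map $\pi_*:X\to M^\gamma$ is onto. To see this, represent a fixed point by a polystable $E$, and choose an isomorphism of Higgs bundles $\varphi:E\otimes\gamma\to E$. The automorphism $\varphi^m$ has an $m$-th root in the finite-dimensional algebra $\mathbb C[\varphi^m]$. Dividing by this root, we may assume $\varphi^m=1$. Such a $\varphi$ is precisely a $\pi_*\mathcal O_{C'}$-module structure commuting with $\theta$.

Thus $A_\gamma=\nu(B)$, and Riemann–Roch gives the stated value of $d_\gamma=\dim A-\dim B$.

## 2. Critical points of functions on the Hitchin base

Give $A$ the linear coordinates $a_i=\frac1i\operatorname{tr}\theta^i$ for $2\le i\le n$, and put $a_1=0$. Consider collections $u=(u_x)_{x\in C}$ of polynomials
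$$u_x(t)=\sum_{i=1}^nu_{x,i}t^{i-1}.$$
Here $u_{x,i}$ is a meromorphic germ of a section of $\mathcal O(K-iD)$ at $x$, holomorphic for all but finitely many $x$. By Serre duality, every linear form on $A$ can be written as
$$\xi_u(a)=\sum_{x,i}\operatorname{Res}_x(u_{x,i}a_i).$$
For a first-order deformation of a Higgs bundle, let $\dot\theta_x$ be the variation of $\theta$ in a trivialization near $x$. The variation of $\xi_u\circ h$ is
$$\sum_x\operatorname{Res}_x\operatorname{tr}\bigl(u_x(\theta)\dot\theta_x\bigr).\tag{2}$$
Call $(F,\theta)$ *critical for $\xi_u$* if (2) vanishes on all its first-order deformations that preserve the determinant of $E=\pi_*F$ and the trace of its Higgs field. The case $\gamma=0$, $F=E$ is allowed throughout this section.

**Lemma 2.** *Suppose that $(F,\theta)$ is critical for $\xi_u$ and that the spectral curve of $E$ is reduced.*

*(i) We have $\xi_u=\xi_{u'}$ for some $u'$ with every $u'_x(\theta)$ holomorphic.*

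*(ii) If the eigenvalues of each $u_x(\theta)$ are bounded near $x$, then every $u_x(\theta)$ is holomorphic.*

*Proof.* Subtract $\frac1n\operatorname{tr}u_x(\theta)$ from $u_{x,1}$. This does not change $\xi_u$, and in case (ii) the subtracted term is holomorphic. So we may assume that each $u_x(\theta)$ is traceless.

Let $\mathcal G$ be the traceless part of $\pi_*\mathcal End\,F\subset\mathcal End\,E$. The deformations in question form the space
$$\mathbb H^1\bigl(\mathcal G\xrightarrow{\operatorname{ad}\theta}\mathcal G(D)\bigr).$$
As $C$ is a curve, this space surjects onto $H^0(\mathcal Q)$, where $\mathcal Q$ is the cokernel of $\operatorname{ad}\theta$ modulo torsion.

The trace pairing identifies $\mathcal Q^\vee(K)$ with the subbundle $\mathcal Z\subset\mathcal G(K-D)$ of elements commuting with $\theta$. Expression (2) is the Serre pairing with the class in $H^1(\mathcal Z)$ defined by the principal parts of the $u_x(\theta)$. That class is therefore zero. So there is a global meromorphic section $\psi$ of $\mathcal Z$ such that $u_x(\theta)-\psi$ is holomorphic at $x$ for every $x$.

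Generically $\theta$ has distinct eigenvalues. Hence $\psi=v(\theta)$ for a polynomial $v$ of degree less than $n$ with global meromorphic coefficients. By the residue theorem, $u'=u-v$ proves (i).

In case (ii), $\psi$ is near each $x$ a difference of commuting matrices with bounded eigenvalues. The coefficients of its characteristic polynomial are thus holomorphic sections of positive powers of $\mathcal O(K-D)$. They vanish because $\deg(K-D)<0$. So $\psi$ is nilpotent and generically semisimple, hence zero. ∎

Now let $C_a$ be reduced, and let $\Sigma\subset C$ be the finite set where $P_a$ has a multiple root. Suppose that near each $x\in\Sigma$ we are given a factorization
$$P_a=P_{x,1}P_{x,2}\cdots P_{x,k}$$
into monic polynomials with holomorphic coefficients. Trivialize $K$ and $D$ near $x$. The factors are pairwise coprime over the field of meromorphic germs. So there is a polynomial $u_x$ of degree less than $n$ with
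$$u_x\equiv j\pmod{P_{x,j}}\qquad(1\le j\le k).$$
Put $u_x=0$ for $x\notin\Sigma$. We call $\xi_u$ a *separating form* for these factorizations.

**Lemma 3.** *(i) A separating form kills every tangent vector at $a$ along which the given factorizations deform to first order.*

*(ii) If $(F,\theta)$ lies over $a$ and is critical for a separating form, then $E=\bigoplus_j\ker P_{x,j}(\theta)$ near each $x\in\Sigma$.*

*Proof.* (i) Near $x$, realize the deformed polynomial by the block diagonal matrix $\theta+\epsilon\dot\theta$ whose blocks are the companion matrices of the deformed factors. Then $u_x(\theta)$ is a constant matrix. So the contribution of $x$, computed as in (2), is zero.

(ii) The matrix $u_x(\theta)$ is generically semisimple with constant eigenvalues $1,\dots,k$. It is holomorphic by Lemma 2(ii). Its spectral projectors are polynomials in it with constant coefficients, so they are holomorphic too. ∎

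Away from $\Sigma$, any local factorization of $P_a$ gives such a splitting automatically.

## 3. Proof of Theorem A

Choose $p\in C$ such that $\mathcal O(n(K-D+p))$ is nontrivial. Every $p$ works if $\ell\ge2g$, and all but finitely many work if $\ell=2g-1$.

Equip the Higgs bundles $(F,\theta)$ with a $\theta$-invariant full flag at each point of $\pi^{-1}(p)$. Choose small generic parabolic weights. Then parabolic semistability equals parabolic stability. It implies semistability of $(F,\theta)$, and it follows from stability of $(F,\theta)$.

Let $\widetilde X$ be the moduli space of stable parabolic objects, with the same determinant and trace conditions as $X$. After trivializing $\mathcal O(D)$ at $p$, the eigenvalues of $\theta$ on the graded pieces of the flags give a map
$$\lambda:\widetilde X\to\mathfrak t=\{\lambda\in\mathbb C^n:\textstyle\sum\lambda_i=0\}.$$

**Lemma 4.** *The space $\widetilde X$ is smooth, $\lambda$ is a submersion, and the forgetful map $\widetilde X\to X$ is proper and onto.*

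*Proof.* Let $\mathcal P\subset\mathcal G$ be the subsheaf preserving the flags. Let $\mathcal N\subset\mathcal P$ be the subsheaf acting by zero on their graded pieces, so that $\mathcal P/\mathcal N=\mathfrak t$. The deformation complex $[\mathcal P\to\mathcal P(D)]$ gives an exact sequence
$$T\widetilde X\xrightarrow{d\lambda}\mathfrak t\to\mathbb H^2[\mathcal P\to\mathcal N(D)]\to\mathbb H^2[\mathcal P\to\mathcal P(D)]\to0.$$
The first two claims follow if the third term vanishes.

The trace pairing gives $\mathcal N^\vee=\mathcal P(p)$. So the dual of the third term consists of maps of parabolic Higgs bundles
$$F\to F\otimes\pi^*\mathcal O(K-D+p).$$
Both sides are stable, and $\deg(K-D+p)\le0$. A nonzero map would therefore be an isomorphism. Taking $\det\pi_*$ would contradict the choice of $p$.

The forgetful map is proper because the Hitchin maps are proper. Its image contains the stable locus, so it remains to recall why that locus is dense.

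For semistable Higgs bundles on $C'$ of equal slope and ranks $r_1,r_2$, the Hom complex has Euler characteristic $-r_1r_2m\ell$. Its $\mathbb H^2$ vanishes by Serre duality, since $\deg(K-D)<0$. So the semistable stack in rank $r$ is smooth of dimension $r^2m\ell$. Extensions with ranks $r_1+r_2=r$ form a stack of the smaller dimension $(r^2-r_1r_2)m\ell$. Hence stable objects are dense. This remains true with determinant and trace fixed, since these can be corrected by the action of $\mathrm{Pic}^0(C)\times H^0(C,\mathcal O(D))$. ∎

Let $\widetilde h:\widetilde X\to A$ be the natural map. Since $\widetilde X\to M^\gamma$ is proper and onto, $Rh_{\gamma*}\mathrm{IC}_{M^\gamma}$ is a summand of $R\widetilde h_*\mathbf k$. Let $Z$ be a support of the latter complex. We show that it meets $A^\circ$.

**Step 1: for general $a\in Z$, the roots of $P_a$ at $p$ are distinct.** Let $\widetilde A\subset A\times\mathfrak t$ consist of the pairs $(a,\lambda)$ where $\lambda$ is an ordering of these roots. The map $\widetilde h$ factors through the finite map $\widetilde A\to A$. So $Z$ is the image of a support $\widetilde Z$ for $\widetilde X\to\widetilde A$.

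By Lemma 4, the function $\lambda_i-\lambda_j$, for $i\ne j$, has no critical point on $\widetilde X$. By Lemma 1 it does not vanish identically on the irreducible variety $\widetilde Z$. This proves the claim. In particular, $C_a$ is reduced for general $a\in Z$.

**Step 2: for general $a\in Z$, the curve $C_a$ is irreducible.** Suppose not. Then $Z$ is dominated by a variety parametrizing nontrivial factorizations $P_a=P_1P_2$. Take a general smooth point $a\in Z$. By generic smoothness, it has such a factorization that deforms along every vector of $T_aZ$.

Let $\xi$ be a separating form for this factorization. By Lemma 3(i) it kills $T_aZ$. Hence $\xi=df_a$ for a polynomial $f$ vanishing on $Z$. Lemma 1 gives a critical point of $f\circ\widetilde h$ over $a$.

The eigenvalues at $p$ are distinct. So the flags of this critical point are sums of eigenlines, and they extend to every deformation of $(F,\theta)$. Thus $(F,\theta)$ is critical for $\xi$. Lemma 3(ii) gives
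$$F=\ker P_1(\theta)\oplus\ker P_2(\theta).$$
Both summands are nonzero, and the splitting is compatible with the flags. This contradicts parabolic stability, and proves Theorem A. ∎

The complex $\mathrm{IC}_X$ is also a summand of the direct image of $\mathbf k_{\widetilde X}$. So the same proof gives the support theorem for $X\to B$, which is [MS22, Theorem 1.1].

## 4. The elliptic locus and the proof of Theorem B(b)

By Theorem A, principle (Loc) applies to all the complexes in Theorem B. **In the rest of the proof we restrict all spaces and complexes to $A^\circ$, without changing notation.** Then $M$, $M^\gamma$ and $X$ are smooth, and their intersection complexes are constant. The map $X\to M^\gamma$ is a $G$-torsor, because for stable $E$ the isomorphism $\varphi$ with $\varphi^m=1$ is unique up to $\mu_m$.

The map $\nu:B\to A_\gamma$ is also a $G$-torsor, and $A_\gamma$ is smooth. Indeed, an irreducible $P_a$ has at most $m$ irreducible factors over $\mathbb C(C')$. So if $a=\nu(b)$, the $\sigma^*Q_b$ are exactly these factors, and they are distinct. Thus $\nu^{-1}(a)$ is a free $G$-orbit. If $d\nu(\dot Q)=0$, then reducing the derivative of $\prod_\sigma\sigma^*Q_b$ modulo $Q_b$ shows that $Q_b$ divides $\dot Q$. Hence $\dot Q=0$ by degree. So $B/G\to A^\circ$ is finite, injective and unramified, and is therefore a closed immersion.

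### Components of Prym varieties

Let $\rho:Y\to C$ be a finite cover by an integral curve, with normalization $\widetilde Y$. The map
$$\mathrm{Pic}^0(Y)\to\mathrm{Pic}^0(\widetilde Y)=H_1(\widetilde Y,\mathbb R)/H_1(\widetilde Y,\mathbb Z)$$
is onto with connected kernel, and the norm is induced by $\rho_*$. Hence
$$\pi_0(\ker\mathrm{Nm}_\rho)=H_1(C,\mathbb Z)/\rho_*H_1(\widetilde Y,\mathbb Z).\tag{3}$$
If $\deg\rho=n$, then $\rho_*\rho^*=n$. In that case $\rho^*$ induces the natural surjection from $\Gamma=H_1(C,\mathbb Z/n)$ onto (3).

For $\rho=\pi$, the group (3) is $G$. Write $\alpha\mapsto\bar\alpha$ for the natural surjection $\Gamma\to G$, and $\Gamma_0$ for its kernel. The Weil pairing is the intersection pairing, so $\kappa$ is the monodromy character of $\gamma$, up to a sign convention. We may therefore view $\kappa$ as a faithful character of $G$.

Put $T=\mathrm{Pic}(C')/(\ker\mathrm{Nm}_\pi)^0$, written additively. It is an extension of $\mathrm{Pic}(C)$ by $G$. A path from $y$ to $\sigma y$ projects to a loop with monodromy $\sigma$, so $[\sigma y-y]=\sigma$ in $T$. Therefore the Galois action on $T$ is
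$$\sigma_*c=c+(\deg c)\,\sigma.\tag{4}$$

**Lemma 5.** *The complex $(Rh_*\mathbf k)_\kappa$ is supported on $A_\gamma$.*

*Proof.* The norm kernel of $C_a\to C$ acts on $h^{-1}(a)$, and its identity component acts trivially on cohomology. Suppose $\kappa$ occurs in $H^*(h^{-1}(a))$. By (3), it kills the image of $H_1(\widetilde C_a,\mathbb Z)$. Thus $\gamma$ is trivial on $\widetilde C_a$. Choose a line bundle on $\widetilde C_a$ whose direct image has determinant $L$. This direct image is a $\gamma$-fixed point over $a$. ∎

### Dependence on the degree

For $e\in\mathbb Z$, let $G$ act on the constant sheaf of $X$ through $\kappa^e$, and let $\Gamma$ act in the standard way. This sheaf descends to a $\Gamma$-equivariant local system $\mathcal L_e$ on $M^\gamma_L=X_L/G$.

**Proposition 6.** *There are $G$-equivariant Hodge modules $\mathcal H^i$ on $B$, independent of $L$, such that for all integers $j,e$,*
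$${}^p\mathcal H^i(Rh_{\gamma*}\mathcal L_e)_{\kappa^j}\cong(\nu_*\mathcal H^i\otimes\kappa^{jd+e})^G.$$

*Proof.* For $c\in T$, let $\rho_c:X(c)\to B$ parametrize Higgs bundles on $C'$ with characteristic polynomial in $B$ and $[\det F]=c$. Then $X_L$ is the disjoint union of the $X(c)$ over a coset $T_L$ of $G$, whose elements have degree $d$. An element $\alpha\in\Gamma$ carries $X(c)$ to $X(c+\bar\alpha)$. Put
$$\mathcal H^i_c={}^p\mathcal H^i(R\rho_{c*}\mathbf k)^{\Gamma_0}.$$

Let $J(c)\to B$ parametrize line bundles on the integral spectral curves $\{Q_b=0\}$ whose norm to $C'$ has class $c$. Relative Picard schemes of curves are smooth, and the norm is a fibrewise surjective homomorphism. So $J(c)\to B$ is smooth and onto. Tensoring with an étale local section of $J(c'-c)$ gives a local isomorphism $\mathcal H^i_c\cong\mathcal H^i_{c'}$.

Two such sections differ by a section of the group scheme $J(0)$. By (3), $\Gamma_0$ meets every component of every fibre of $J(0)$. So this difference is locally the product of an element of $\Gamma_0$ and a section of the identity component. The first acts trivially on $\mathcal H^i_c$ by definition, and the second by the homotopy lemma.

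The local isomorphisms are thus independent of choices. They glue, and they are compatible with composition and with $G$. Setting $\mathcal H^i=\mathcal H^i_0$, we obtain
$$\bigoplus_{c\in T_L}\mathcal H^i_c=\mathcal H^i\otimes\mathbf k[T_L].$$
Since $\alpha\in\Gamma$ acts by tensoring, it acts only on the second factor, as translation by $\bar\alpha$. An element $\sigma\in G$ acts diagonally, and by (4) it translates $T_L$ by $d\sigma$. So $G$ acts through $\kappa^{jd}$ on the line of $\mathbf k[T_L]$ where $\Gamma$ acts through $\kappa^j$. Now twist by $\kappa^e$, apply $\nu_*$, and take $G$-invariants. ∎

**Proof of Theorem B(b).** Apply Proposition 6 with $e=0$, first to $L$ with $j=1$ and then to $L'$ with $j=q$. The results agree because $\kappa^d=\kappa^{q\deg L'}$. Conclude by (Loc). ∎

## 5. Proof of Theorem B(a)

For $m=1$, part (a) follows from (b). Assume $m>1$.

### The Hessian

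Let $f$ be a polynomial on $A$ vanishing on $A_\gamma$, and put $w=f\circ h$. Take $F\in X$ over $b\in B$, and let $E=\pi_*F$. Near any $x\in C$, the sheets of $\pi$ give decompositions
$$E=\bigoplus_{\pi(y)=x}F_y,\qquad P_{\nu(b)}=\prod_{\pi(y)=x}Q_{b,y},\tag{5}$$
where $F_y$ and $Q_{b,y}$ are the germs at $y$.

Write $\mathcal End_0E=\mathcal G\oplus\mathcal W$, with $\mathcal W$ the off-diagonal part. The element $\gamma$ acts on the deformation complex by conjugation by $\varphi$. So the normal space of $M^\gamma$ at $E$, which is the sum of the nontrivial eigenspaces of $\gamma$ in $T_EM$, is
$$N=\mathbb H^1\bigl(\mathcal W\xrightarrow{\operatorname{ad}\theta}\mathcal W(D)\bigr).$$
The factors in (5) are generically coprime, so $\operatorname{ad}\theta$ is injective on $\mathcal W$. Trivializing $D$ locally, we get
$$N=\bigoplus_{y\ne z,\ \pi(y)=\pi(z)}N_{y,z},\qquad N_{y,z}=\operatorname{coker}\bigl(\operatorname{ad}\theta\text{ on }\operatorname{Hom}(F_y,F_z)\bigr).$$
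The dimension of $N_{y,z}$ is the vanishing order of the resultant of $Q_{b,y}$ and $Q_{b,z}$. In total, $\dim N=\ell\operatorname{rank}\mathcal W=2d_\gamma$.

Since $h$ is $\gamma$-invariant, $dh(N)=0$. Since also $w$ vanishes on $M^\gamma$, the point $E$ is critical for $w$. By Lemma 2(i), we can write $df_{\nu(b)}=\xi_u$ with every $u_x(\theta)$ holomorphic. The Hessians of $w$ and $\xi_u\circ h$ agree on $N$, again because $dh(N)=0$.

Represent $v,v'\in N$ near $x$ by off-diagonal holomorphic variations $v_x,v'_x$ of $\theta$. Write $v_x=[\beta_x,\theta]$ with $\beta_x$ off-diagonal and meromorphic. The variation of $u_x(\theta)$ along $v$ is then $[\beta_x,u_x(\theta)]$. Differentiating (2) gives
$$\operatorname{Hess}w\,(v,v')=\sum_x\operatorname{Res}_x\operatorname{tr}\bigl([\beta_x,u_x(\theta)]\,v'_x\bigr).\tag{6}$$
The term involving the second derivative of $\theta$ has no residue, because $u_x(\theta)$ is holomorphic. As $u_x(\theta)$ is block diagonal, (6) shows that
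$$\text{the Hessian pairs }N_{y,z}\text{ only with }N_{z,y}.\tag{7}$$

**Proposition 7.** *For each $a\in A_\gamma$, there are a polynomial $f$ vanishing on $A_\gamma$ and a Zariski neighbourhood $U\subset A^\circ$ of $a$ with the following property. Over $U$, the function $w=f\circ h$ has critical locus $M^\gamma$ and nondegenerate normal Hessian.*

*Proof.* Write $a=\nu(b)$, and let $\xi_u$ be a separating form for the factorizations (5). By Lemma 3(i), it kills $d\nu(T_bB)=T_aA_\gamma$. Choose $f$ vanishing on $A_\gamma$ with $df_a=\xi_u$.

Let $E\in h^{-1}(a)$ be critical for $w$. Lemma 3(ii), applied with the trivial cover, gives $E=\bigoplus_y\ker Q_{b,y}(\theta)$ near every $x$. These decompositions define a $\pi_*\mathcal O_{C'}$-module structure commuting with $\theta$. So $E\in M^\gamma$.

At such a point, $u_x(\theta)$ acts on the summands $F_y$ by distinct constants, for every $x\in\Sigma$. No other $x$ contributes to $N$. By (6), the pairing between $N_{y,z}$ and $N_{z,y}$ is a nonzero multiple of $\operatorname{Res}_x\operatorname{tr}(\beta_xv'_x)$. If this vanishes for all holomorphic $v'_x$, then $\beta_x$ is holomorphic, so $v=0$ in $N_{y,z}$. Thus the normal Hessian is nondegenerate along $M^\gamma\cap h^{-1}(a)$.

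By the Morse–Bott lemma, $\mathrm{Crit}(w)=M^\gamma$ near these points. So the closure of $\mathrm{Crit}(w)\setminus M^\gamma$ misses $h^{-1}(a)$. So does the closed subset of $M^\gamma$ where the normal Hessian degenerates. As $h$ is proper, we obtain $U$ by removing the images of these two sets. ∎

### The sign

**Lemma 8.** *Over $U$, the local system $\varepsilon$ of (1) is $\Gamma$-equivariantly isomorphic to $\mathcal L_{d_\gamma}$.*

*Proof.* Pull the double cover of isotropic families back to $X|_U$. We must trivialize it so that $\Gamma$ preserves the two sheets and $G$ permutes them through $\kappa^{d_\gamma}$.

Choose a generator $s$ of $G$ and put
$$N^+=\bigoplus_{0<j<m/2}\ \bigoplus_{y\in C'}N_{y,s^jy}.$$
This is a sum of eigenbundles of $\gamma$, preserved by $\Gamma$ and $G$. It is isotropic by (7). If $m$ is odd, it is maximal isotropic and $m\mid d_\gamma$, so we are done.

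Let $m$ be even, and put $\tau=s^{m/2}$. The divisor
$$R_b=\sum_y(\dim N_{y,\tau y})\,y\ \in\ |r^2\pi^*D|$$
is cut out by the resultant of $Q_b$ and $\tau^*Q_b$. It is $\tau$-invariant and depends only on $b$. Since $\tau$ acts freely, we can write $R_b=H+\tau H$ with $H$ and $\tau H$ effective and disjoint. By (7), each such choice gives a maximal isotropic subspace
$$\Lambda_H=N^+\oplus\bigoplus_{y\in\operatorname{supp}H}N_{y,\tau y}.$$

Replace a point $y$ of multiplicity $k$ in $H$ by $\tau y$. This changes the family of $\Lambda_H$ exactly when $k$ is odd. It changes the class $[H]\in T$ by $k\tau$. Hence $\Lambda_H\mapsto[H]$ determines a bijection between the two families and the pair
$$\{[H],\,[H]+\tau\}\subset T,$$
and this bijection is independent of the choice of $H$.

The pair depends only on $b$, and we claim that it is constant. Locally in the classical topology, we can choose $H$ and $\Lambda_H$ continuously, by taking the part of $R_b$ in fixed small discs. The relation $2\pi_*H\sim mr^2D$ confines $[H]$ to a finite subset of $T$. So the pair is locally constant. It is constant because $\nu^{-1}(U)$, being Zariski open in an affine space, is connected.

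This trivializes the double cover. The group $\Gamma$ does not change $H$, so it preserves the sheets. An element $\sigma\in G$ replaces $H$ by $\sigma H$, which by (4) adds $(\deg H)\sigma$ to its class. Finally, $\deg H=mr^2\ell/2$, so
$$d_\gamma=(m-1)\deg H\equiv\deg H\pmod m.$$
Since $\kappa(\tau)=-1$, the element $\sigma$ acts with sign $\kappa^{d_\gamma}(\sigma)$. ∎

### Conclusion

Outside $A_\gamma$, both sides of Theorem B(a) vanish, the left side by Lemma 5. Near a point of $A_\gamma$, take $f$ and $U$ from Proposition 7. Over $U$ we have
$$
\begin{aligned}
(Rh_*\mathbf k)_\kappa
&\cong\phi_f\bigl((Rh_*\mathbf k)_\kappa\bigr)&&\text{by Lemma 5,}\\
&\cong(Rh_*\phi_{f\circ h}\mathbf k)_\kappa&&\text{as }h\text{ is proper,}\\
&\cong(Rh_{\gamma*}\mathcal L_{d_\gamma})_\kappa[-2d_\gamma](-d_\gamma)&&\text{by (1) and Lemma 8.}
\end{aligned}
$$
If $m\mid d_\gamma$ and $L^+=L$, the last line is the right side of (a). In general, Proposition 6 shows that the two have isomorphic perverse cohomology objects, because $\deg L^+\equiv d+d_\gamma\pmod m$. Theorem A and (Loc) now give the isomorphism over the whole Hitchin base. ∎
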